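\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bx}{{\mathbf{x}}}
\newcommand{\bz}{{\mathbf{z}}}
\newcommand{\hI}{{\widehat{I}}}
\newcommand{\bd}{\overleftarrow}

\begin{document}

\title{Path components of tent map inverse limits: an intrinsic view}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the path components of core tent map inverse limits as spaces in their own right. For long-branched tent maps, all path components without folding points are homeomorphic, whatever the slopes. For every slope, we determine exactly which dense path components are of this type. The composants of all tent maps with finite critical orbit fall into precisely four homeomorphism classes. This answers a question of Bruin. The same argument shows that all orbits of all aperiodic minimal flows on compact metric spaces are homeomorphic. In particular, any two irrational lines on the torus are homeomorphic, which answers a question of Aarts.
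\end{abstract}

\maketitle

\section{Introduction}

The inverse limit of a tent map on the unit interval determines the slope of the map, by a theorem of Barge, Bruin, and \v Stimac~\cite{Ingram}. Among maps with finite or non-recurrent critical orbit, so does the inverse limit of the core (see~\cite{ABC} and its references). The proofs follow a path component as it folds through the continuum. It is natural to ask how much the path component remembers when the continuum around it is taken away.

Bandt~\cite{Bandt} proved that, for slope~$2$, all composants without endpoints are homeomorphic. \v Stimac~\cite{Stimac} proved the same within the Knaster continuum of each degree, and de Man~\cite{deMan} proved that all composants of all solenoids are homeomorphic. On the other hand, Fokkink~\cite{Fokkink} showed that orbits of general flows have uncountably many homeomorphism types. In his survey~\cite{Overview}, Bruin asks whether two arc components without endpoints of unimodal inverse limits are homeomorphic, and in particular whether one which is self-asymptotic in the sense of~\cite{Asymp} can be homeomorphic to one which is not. He also records an older question of Aarts (see~\cite{Aarts} for the setting): are any two lines of irrational slope on the torus homeomorphic?

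In this paper we answer these questions. Our setting resembles the backward view of Boyland, de Carvalho, and Hall~\cite{BdCH}, in which one asks which pasts can be joined to a given future, and finds that the conditions change in steps. We use two properties of backward itineraries. First, away from the closure of the postcritical orbit the same pasts are available over a whole interval. Two passages of a path component whose backward itineraries begin with the same long word are therefore exact copies of each other over a long distance. Second, if every past admits an interval of futures of definite size, as we deduce from~\cite{BdCH} for maps of irrational type, then each backward word recurs along the path component with bounded gaps. It turns out that these two properties determine the topology. The sizes and the arrangement of the gaps, which carry the information about the slope, play no part.

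In Section~\ref{sec:backward} we collect the facts about backward itineraries which are needed. The description of path components by backward itineraries goes back to Brucks and Diamond~\cite{BD}, and Lemmas~\ref{lem:lock} and~\ref{lem:flat} are versions of known facts (cf.~\cite{ABC,Typical,Raines}). Section~\ref{sec:marked} contains the main tool, Lemma~\ref{lem:match}, which builds a homeomorphism by matching returns in two curves alternately. Its closest precedents are the inductive constructions of~\cite{Bandt,deMan}. Hierarchies of increasingly sparse markers are also familiar from finitary coding and Kakutani equivalence~\cite{KS,dJRW,MR}.

The main results are in Section~\ref{sec:class}. Theorem~\ref{thm:regular} gives necessary and sufficient conditions for a dense path component to be homeomorphic to Bandt's composant. Theorem~\ref{thm:finite} classifies all composants when the critical orbit is finite: the answer to Bruin's question is yes for periodic critical points, and no for strictly preperiodic ones of slope less than~$2$. Theorem~\ref{thm:flows} gives a positive answer to Aarts's question, for arbitrary aperiodic minimal flows.

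\section{Backward itineraries and arcs}
\label{sec:backward}

\subsection{Basic definitions}

Let $f\colon I\to I$ be a tent map of slope $\lambda\in(\sqrt2,2]$ on its core $I=[a,b]$, with turning point~$c$, so that $f(c)=b$ and $f(b)=a$. Its inverse limit is
\[
\hI=\{\bx\in I^\Z : f(x_r)=x_{r+1}\text{ for all }r\}.
\]
For $n\ge0$ write $\pi_n(\bx)=x_{-n}$. The sets $\pi_n^{-1}(J)$, with $J$ open in~$I$, form a base for the topology, and the shift is a homeomorphism of~$\hI$. The length of an interval~$J$ is written~$|J|$.

We use two standard consequences of $\lambda>\sqrt2$. For each $\delta>0$ there is an integer $e(\delta)$ such that $f^{e(\delta)}(J)=I$ whenever $|J|\ge\delta$; and $\hI$ is indecomposable, so that the image of a path is a proper subcontinuum. It follows from the first that
\begin{equation}
\label{eq:shrink}
|\pi_n(A)|\to0\quad\text{as }n\to\infty,\qquad\text{for every proper subcontinuum }A,
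\end{equation}
since otherwise $\pi_n(A)=I$ for all~$n$.

A sequence $S\in\{0,1\}^\Z$ is an \emph{itinerary} of~$\bx$ if $x_r\le c$ whenever $S_r=0$, and $x_r\ge c$ whenever $S_r=1$. In this case $\bd S=S_{-1}S_{-2}\ldots$ is a \emph{backward itinerary} of~$\bx$. We write $\sigma$ for the shift on sequences. The \emph{unimodal order} on one-sided sequences is given by $s\prec t$ if $s_0\ldots s_r$ contains an even number of $1$s, where $r$ is the first index at which $s$ and $t$ differ.

Let $P$ be the closure of $\{f^r(c):r\ge1\}$. It contains $a$ and $b$, and $f(P)\subset P$. A point of $\hI$ is a \emph{folding point} if all of its coordinates lie in~$P$. (These are the points at which $\hI$ is not locally the product of a Cantor set and an open arc~\cite{Raines}, but we shall not need this.) When $\lambda=2$, the only folding point is the constant sequence~$a$. We denote by~$K$ the path component of the other constant sequence for $\lambda=2$. By~\eqref{eq:shrink}, it contains no folding point.

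\begin{lem}[Locking of backward itineraries]
\label{lem:lock}
Let $J$ be a component of $I\setminus P$. The set $C$ of backward itineraries of points with $x_0=y$ is the same for all $y\in J$, and $\bx\mapsto(x_0,\bd S)$ is a homeomorphism $\pi_0^{-1}(J)\to J\times C$.
\end{lem}

\begin{proof}
Since $J$ contains no forward image of $a$, $b$, or $c$, each component of $f^{-n}(J)$ is mapped homeomorphically onto~$J$ by~$f^n$. There are finitely many such components, and the one containing $x_{-n}$ determines, and is determined by, $S_{-1}\ldots S_{-n}$. A point of $\pi_0^{-1}(J)$ is given by a point of~$J$ together with an independent choice of a compatible sequence of components.
\end{proof}

A path component of $\pi_n^{-1}(I\setminus P)$ will be called a \emph{plaque of level~$n$}. By Lemma~\ref{lem:lock} and a shift, $\pi_n$ maps it homeomorphically onto a component of $I\setminus P$. Each plaque of level~$n$ lies in a plaque of level $n+1$.

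An arc $A$ is \emph{flat} if some $\pi_n$ is injective on it. The same is then true for all larger~$n$, and the \emph{length} $\lambda^n|\pi_n(A)|$ does not depend on the choice of such~$n$.

\begin{lem}
\label{lem:flat}
\mbox{}
\begin{enumerate}[(a)]
\item If $J$ is an interval with $f^j(J)=I$, then $f^j$ maps some subinterval of $J$ homeomorphically onto~$I$.
\item If $A\subset\hI$ is an arc with $\pi_n(A)=I$, then $\pi_n$ maps some subarc of $A$ homeomorphically onto~$I$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), choose $H\subset J$ whose endpoints are sent to $a$ and $b$, and whose interior is sent into $(a,b)$. If $f^j$ is not monotone on~$H$, let $i<j$ be least with $c$ in the interior of $f^i(H)$. Reflecting in~$c$ an endpoint of $f^i(H)$ nearest to~$c$ gives another point of $f^i(H)$. So an endpoint of $H$ has the same image under $f^j$ as another point of~$H$, which is a contradiction.

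For (b), choose a subarc $A'$ whose endpoints are sent by $\pi_n$ to $a$ and $b$, and whose interior is sent into $(a,b)$. For each~$j$, the image under $\pi_{n+j}$ of the interior of $A'$ avoids the images of the endpoints, and so is the open interval between them. By the argument for~(a), $f^j$ is injective on $\pi_{n+j}(A')$. Hence $\pi_n$ determines every coordinate on~$A'$.
\end{proof}

\subsection{Bounded oscillation}

We say that $f$ has \emph{bounded oscillation} if for every $\delta>0$ there is some $B$ with the following property: whenever $j\ge0$, and an interval $J$ contains $B$ non-overlapping subintervals whose images under $f^j$ have length at least~$\delta$, we have $f^j(J)=I$.

\begin{lem}
\label{lem:cover}
Suppose that $f$ has bounded oscillation, and let $\delta>0$ and $n\ge j\ge0$. There is some $B$ such that $\pi_n(A)=I$ for every flat arc $A$ containing $B$ non-overlapping subarcs whose images under $\pi_j$ have length at least~$\delta$.
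\end{lem}

\begin{proof}
Take $N\ge n$ with $\pi_N$ injective on~$A$, and apply the definition, with constant $\delta\lambda^{j-n}$, to $f^{N-n}$ on $\pi_N(A)$.
\end{proof}

A \emph{lap} of $f^j$ is a maximal interval on which it is monotone. The map $f$ is \emph{long-branched} if there is some $\delta_0>0$ with $|f^j(H)|\ge\delta_0$ for every $j$ and every lap $H$ of $f^j$.

Following~\cite{BdCH}, $f$ is of \emph{irrational type} if its kneading sequence~$\kappa$ (the forward itinerary of~$b$) has irrational height. There are uncountably many such maps. All that we need to know about them is that $\kappa\succ101^\infty$, together with their backward admissibility conditions \cite[Theorem~14]{BdCH}: \emph{a sequence $S$ is an itinerary of a point of $\hI$ if and only if it does not end $0^\infty$, and $\bd{\sigma^r(S)}\preceq\kappa$ for all $r\in\Z$.}

\begin{lem}[Sufficient conditions for bounded oscillation]
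\label{lem:long}
\mbox{}
\begin{enumerate}[(a)]
\item If $f$ is long-branched, then it has bounded oscillation. Moreover, there is some $V$ such that $\pi_n(A)=I$ for every $n$ and every flat arc $A$ of length greater than $\lambda^nV$.
\item If $c$ is periodic or non-recurrent, or if $f$ is of irrational type, then $f$ is long-branched.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), put $e=e(\delta_0)$ and $V=2\lambda^e|I|$. Suppose that $f^j(J)\ne I$. If $j\ge e$ then $J$ contains no lap of $f^{j-e}$, so it is covered by two laps, and $\lambda^j|J|\le V$. This inequality is obvious if $j<e$. Since $\lambda^j|J|$ is the total variation of $f^j$ on~$J$, both statements follow.

For (b), suppose first that $c$ is periodic or non-recurrent, so that the distance $\delta_0$ from $c$ to $P\setminus\{c\}$ is positive. Images of laps have their endpoints in~$P$. Those of $f^{j+1}$ are obtained from those of $f^j$ by cutting at~$c$ and applying~$f$. By induction they all have length at least~$\delta_0$.

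Now let $f$ be of irrational type. Choose $k\ge2$ such that every sequence beginning $101^k$ is smaller than~$\kappa$. Let $s$ be any backward itinerary of a point of~$\hI$. Since itineraries do not end $0^\infty$, we have $10^is\preceq\kappa$ for some $i\ge0$. As $0^is\preceq s$, this gives $1s\preceq\kappa$.

Consider the two bi-infinite sequences with past~$s$ and futures $1^\infty$ and $1^k01^\infty$. Read backward from any position, each gives a shift of~$s$, or $1s$, or a sequence beginning with $0$, $11$, or $101^k$. Both are therefore itineraries. So the two distinct points of $I$ with these futures can follow every past. Every lap of $f^j$ is coded by the first $j$ symbols of some past, since $f$ is onto, and so its image contains both points.
\end{proof}

\section{Marked curves}
\label{sec:marked}

\subsection{Markings}

A marking records the returns of a curve to smaller and smaller neighbourhoods of a base point. At each return the curve may pass the base point in either direction, or may arrive from one side and turn back. Accordingly, a \emph{type} is one of the four maps $\R\to\R$ given by
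\[
s\mapsto s,\qquad s\mapsto-s,\qquad s\mapsto|s|,\qquad s\mapsto-|s|.
\]

Let $L$ be a topological space, and let $T$ be $\R$ or $[0,\infty)$. A subset of $T$ has \emph{bounded gaps} if every point of $T$ is within a bounded distance of it. Suppose that we are given a continuous bijection $\gamma\colon T\to L$, closed discrete subsets $Z_0\supset Z_1\supset\cdots$ of~$T$ with intersection $\{0\}$, and a type $\tau_m$ for each $m\in Z_0$. We require that $\tau_0(s)=s$ if $T=\R$, and that $\tau_m(s)=|s|$ for all $m$ if $T=[0,\infty)$. The intention is that $\gamma(m+s)$ is close to $\gamma(\tau_m(s))$ when $m\in Z_n$ and $n$ is large. For $Z\subset Z_0$, $t\in T$, and $\eta>0$, write
\[
N(Z,t,\eta)=\{m+s\in T : m\in Z,\ s\in\R,\ |\tau_m(s)-t|<\eta\}.
\]
These data are a \emph{marking} of $L$ if the following three conditions hold.
\begin{enumerate}[(M1)]
\item For each $t\in T$, the sets $\gamma(N(Z_n,t,\eta))$, for $n\ge0$ and $\eta>0$, form a base of neighbourhoods of $\gamma(t)$.
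\item For all $n$ and $R$ there is some $n'\ge n$ with the following property. If $m\in Z_{n'}$, $0<|s|\le R$, and $m+s\in T$, then $m+s\in Z_n$ if and only if $\tau_m(s)\in Z_n$. In this case, writing $\tau_m(s)=\epsilon s$ with $\epsilon=\pm1$, we have $\tau_{m+s}(u)=\tau_{\epsilon s}(\epsilon u)$ for all~$u$.
\item For each $n$, and each type which occurs in $Z_0$, the points of $Z_n$ of that type have bounded gaps.
\end{enumerate}

\begin{remark}
\label{rmk:sparse}
The least distance between distinct points of $Z_n$ tends to infinity. For, given $R$, there is some $n$ with $Z_n\cap[-R,R]=\{0\}$, and then (M2) shows that distinct points of $Z_{n'}$ are more than $R$ apart.
\end{remark}

\subsection{Matching}

The idea of the next proof is that a very sparse set can be moved into a set with bounded gaps at the cost of very little distortion. We do this in the two curves alternately. Odd steps make the resulting map continuous, and even steps make its inverse continuous.

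\begin{lem}[Matching of marked curves]
\label{lem:match}
If $L$ and $L'$ have markings with the same parameter interval~$T$, in which the same types occur, then $L$ and $L'$ are homeomorphic.
\end{lem}

\begin{proof}
We use primes for the marking of $L'$, and write $\theta_k=1+2^{-k}$. We shall choose decreasing sequences of sets $M_k\in\{Z_n:n\ge k\}$ and $M'_k\in\{Z'_n:n\ge k\}$ for $k\ge0$. For $k\ge1$ we shall also choose compact intervals $D_k,D'_k\subset T$ containing $T\cap[-k,k]$, and increasing homeomorphisms $h_k\colon D_k\to D'_k$ fixing~$0$, each extending the previous one.

A \emph{$k$-pair} is an element $(m,m')$ of $M_k\times M'_k$ with $\tau_m=\tau'_{m'}$. A \emph{$k$-block} is a pair of non-degenerate intervals $[u,v]$, $[u',v']$ such that $(u,u')$ and $(v,v')$ are $k$-pairs. Its \emph{slope} is $(v'-u')/(v-u)$.

Let $g$ be an increasing homeomorphism between subintervals of~$T$. A point $m$ of its domain is \emph{$j$-marked} if $j$ is odd and $m\in M_j$, or if $j$ is even and $g(m)\in M'_j$. We say that $g$ is \emph{$k$-good} if, for $1\le j\le k$ and every $j$-marked point~$m$, the pair $(m,g(m))$ is a $j$-pair, and
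\begin{equation}
\label{eq:good}
\tau_m\bigl(g(m+s)-g(m)\bigr)=h_j(\tau_m(s))
\end{equation}
whenever $\tau_m(s)\in D_j$ and $m+s$ is in the domain of~$g$.

The choices will be made so that:
\begin{enumerate}[(i)]
\item $h_k$ is $(k-1)$-good;
\item distinct points of $M_k$ are more than $|D_k|$ apart; and
\item for every $k$-block with slope in $[1/\theta_k,\theta_k]$, there is a $k$-good homeomorphism from its first interval onto its second.
\end{enumerate}
Note that $k$-good homeomorphisms on adjacent $k$-blocks join to give a $k$-good homeomorphism. Indeed, for $j\le k$, the ends of the blocks and the $j$-marked points all lie in $M_j$. So by~(ii), the points $m$ and $m+s$ in~\eqref{eq:good} always lie in a common block.

Start with $M_0=Z_0$ and $M'_0=Z'_0$. Only (iii) is required for $k=0$, and it is trivial. Now let $k\ge1$, and suppose that the earlier choices have been made.

\medskip\noindent\textbf{Choice of $h_k$.}
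By (M3) there are $(k-1)$-pairs $(v,v')$ with $v$ arbitrarily large and $|v-v'|$ bounded. Since $(0,0)$ is a $(k-1)$-pair, (iii) gives a $(k-1)$-good homeomorphism $[0,v]\to[0,v']$ when $v$ is large. If $T=\R$, do the same to the left of~$0$, and join the two maps. This defines $h_k\colon D_k\to D'_k$ satisfying~(i), with $D_k$ and $D'_k$ as large as we please. If $k\ge2$ then $h_k$ extends $h_{k-1}$, by~\eqref{eq:good} with $m=0$.

\medskip\noindent\textbf{Choice of $M_k$ and $M'_k$.}
We take both sets far enough along their sequences that their points are more than $R=|D_k|+|D'_k|$ apart, and that the conclusion of (M2) holds at their points, with this~$R$, for each of the sets $M_j$ (respectively $M'_j$) with $j<k$. In particular (ii) holds.

Suppose that $k$ is odd. Choose $M'_k$ first. By (M3) there is some $G$ such that each point of $T$ is within $G$ of a point of $M'_k$ of each occurring type. Put $E=2G+2R$. By Remark~\ref{rmk:sparse} we can then choose $M_k$ so that every distance $\ell$ between distinct points of $M_k$ satisfies $\ell>2E$ and
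\begin{equation}
\label{eq:slack}
\frac1{\theta_{k-1}}\le\frac{\ell/\theta_k-E}{\ell+E},
\qquad
\frac{\theta_k\ell+E}{\ell-E}\le\theta_{k-1}.
\end{equation}
If $k$ is even, exchange the roles of the two curves, both here and in the next step.

\medskip\noindent\textbf{Proof of (iii).}
Let $[u,v]$, $[u',v']$ be a $k$-block of slope $\mu\in[1/\theta_k,\theta_k]$, and let $u=m_0<\cdots<m_r=v$ be the points of $M_k\cap[u,v]$. Choose $k$-pairs $(m_i,m'_i)$ with $m'_i$ within $G$ of $u'+\mu(m_i-u)$, taking $m'_0=u'$ and $m'_r=v'$.

On each side of~$0$, the type $\tau_{m_i}$ is multiplication by some $\epsilon=\pm1$. On the corresponding side of $m_i$ (only the inward side if $i=0$ or $i=r$), define
\[
g(m_i+s)=m'_i+\epsilon\,h_k(\epsilon s)\qquad\text{for }\epsilon s\in D_k.
\]
Each of these maps is a translated or reflected copy of one half of~$h_k$, and~\eqref{eq:good} holds at $m_i$ for every $j\le k$, since $h_k$ extends~$h_j$.

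By (M2), the copying preserves membership of $M_j$ and of $M'_j$ for $j<k$, and changes types in the same way in the two curves. So the domain and range of each copy form a $(k-1)$-block. Moreover, if $m=m_i+s\ne m_i$ is $j$-marked for the copy, with $j<k$, then $p=\epsilon s$ is $j$-marked for~$h_k$. By~(i), $(m,g(m))$ is therefore a $j$-pair, and for the relevant values of~$w$
\[
\tau_m\bigl(g(m+w)-g(m)\bigr)=\tau_p\bigl(h_k(p+\epsilon w)-h_k(p)\bigr)=h_j(\tau_p(\epsilon w))=h_j(\tau_m(w)).
\]
Thus each copy is $(k-1)$-good.

Between the copies at $m_i$ and $m_{i+1}$ there remains a pair of intervals whose lengths are within $E$ of $\ell$ and of $\mu\ell$, where $\ell=m_{i+1}-m_i$. They form a $(k-1)$-block, whose slope lies in $[1/\theta_{k-1},\theta_{k-1}]$ by~\eqref{eq:slack}. Define $g$ there using (iii) for $k-1$. The resulting homeomorphism $[u,v]\to[u',v']$ is $(k-1)$-good. Its only $k$-marked points are the $m_i$, so it is $k$-good. This completes the induction.

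\medskip

The maps $h_k$ have a common extension to an increasing homeomorphism $h\colon T\to T$, which is $k$-good for every $k$ by~(i). We show that the bijection $H=\gamma'\circ h\circ\gamma^{-1}$ is continuous. Let $t\in T$, $n\ge0$, and $\eta'>0$. Choose an odd $k>\max(n,|t|+1)$, and $\eta\in(0,1)$ such that $h$ maps the $\eta$-neighbourhood of $t$ into the $\eta'$-neighbourhood of $h(t)$. Then~\eqref{eq:good} gives
\[
h\bigl(N(M_k,t,\eta)\bigr)\subset N'(M'_k,h(t),\eta')\subset N'(Z'_n,h(t),\eta'),
\]
and $H$ is continuous at $\gamma(t)$ by (M1). For even~$k$, equation~\eqref{eq:good} says that $h^{-1}$ satisfies the corresponding equation, with $h_k^{-1}$, at every point of~$M'_k$. So $H^{-1}$ is continuous by the same argument.
\end{proof}

\section{Classification}
\label{sec:class}

\subsection{Path components without folding points}

We first use backward itineraries to construct a marking.

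\begin{lem}
\label{lem:regular}
Suppose that $f$ has bounded oscillation, and that the path component $L$ contains no folding point. Then $L$ is dense, and has a marking with $T=\R$ whose types are $s\mapsto\pm s$. Every arc in $L$ is flat, and is the image under $\gamma$ of a compact interval.
\end{lem}

\begin{proof}
The open sets $\pi_n^{-1}(I\setminus P)$ increase and cover~$L$. By compactness, every path in $L$ therefore lies in a plaque. Fix $\bx\in L$. After applying a power of the shift, we can assume that $x_0\notin P$. Then $L$ is the increasing union of the plaques $A_n$ of level $n$ through~$\bx$. Hence there is a continuous bijection $\gamma\colon\R\to L$, and the last statement holds. The closure of $A_n$ is an arc, since each coordinate is a Lipschitz function of $\pi_n$ on~$A_n$. So $\gamma^{-1}(A_n)$ is bounded.

If $\gamma(t)$ converged as $t\to+\infty$, then $\gamma([0,\infty))$ together with the limit would be the image of a path in~$L$, and so would lie in some~$A_n$, which is impossible. So some $\pi_j\circ\gamma$ fails to converge, and makes infinitely many oscillations of a definite size. By Lemma~\ref{lem:cover}, $\pi_n(\gamma([t,\infty)))=I$ for all $n$ and~$t$. The same holds at $-\infty$. In particular $L$ is dense.

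The set of $t$ with $\pi_0(\gamma(t))=x_0$ is thus closed, discrete, and unbounded in both directions. Reparametrize so that this set is~$\Z$, so that $\gamma(0)=\bx$, and so that $\gamma$ has constant speed, with respect to length, on each $[m,m+1]$. Let
\[
Z_n=\{m\in\Z:\pi_n(\gamma(m))=x_{-n}\}.
\]
This is the set of $m$ for which the backward itineraries of $\gamma(m)$ and $\bx$ agree in their first $n$ symbols. Put $\tau_m(s)=s$ if $\pi_0\circ\gamma$ crosses $x_0$ in the same direction at $m$ as at~$0$, and $\tau_m(s)=-s$ otherwise.

Fix $R$, and let $n$ be large enough that $\gamma([-R-2,R+2])\subset A_n$. If $m\in Z_n$, then by Lemma~\ref{lem:lock} the plaque of level $n$ through $\gamma(m)$ lies over the same interval as~$A_n$. Identifying the two plaques by $\pi_n$ preserves both length and $\pi_0$, and so
\begin{equation}
\label{eq:copy}
\pi_n(\gamma(m+s))=\pi_n(\gamma(\tau_m(s)))\qquad\text{for }|s|\le R+1.
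\end{equation}
This gives (M2). Every plaque in $L$ over this interval contains a point of $\gamma(Z_n)$. Hence, for $|t|+\eta\le R$,
\begin{equation}
\label{eq:nbhd}
\gamma(N(Z_n,t,\eta))=L\cap\pi_n^{-1}\bigl(\pi_n(\gamma((t-\eta,t+\eta)))\bigr),
\end{equation}
which gives (M1).

The plaques of level $0$ through the points $\gamma(m)$ are disjoint, and all have the same image under~$\pi_0$. So $Z_n$ has bounded gaps by Lemma~\ref{lem:cover}. Finally, $\pi_n\circ\gamma$ crosses $x_{-n}$ in alternating directions at successive points of~$Z_n$, and $f^n$ is monotone near~$x_{-n}$. The two types therefore alternate along~$Z_n$, which gives (M3).
\end{proof}

\begin{thm}[Path components homeomorphic to $K$]
\label{thm:regular}
Let $f$ have any slope in $(\sqrt2,2]$, and let $L$ be a path component of~$\hI$. Then $L$ is dense in $\hI$ and homeomorphic to~$K$ if and only if the following two conditions hold:
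\begin{enumerate}[(a)]
\item $L$ contains no folding point; and
\item $f$ has bounded oscillation.
\end{enumerate}
In particular, all path components without folding points, for all long-branched tent maps, are homeomorphic.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:long}, $K$ itself satisfies (a) and~(b). Sufficiency and the final statement therefore follow from Lemmas~\ref{lem:long}, \ref{lem:match}, and~\ref{lem:regular}.

For the converse, suppose that $L$ is dense and homeomorphic to~$K$. Then it is an increasing union of arcs, so for each $n$ it contains an arc whose image under $\pi_{n+e}$ has length at least $|I|/2$, where $e=e(|I|/2)$. By Lemma~\ref{lem:flat}(b), $L$ contains an arc $F_n$ which $\pi_n$ maps homeomorphically onto~$I$.

\medskip

Suppose that (a) fails, and let $\bx\in L$ be a folding point. For each $i\ge1$ choose $k\ge1$ with $|f^k(c)-x_{-i}|<\lambda^{-i}/i$. Let $\bx^i$ be the point of $F_{i+k}$ over~$c$, and let $A_i$ be its subarc over $[a,2c-a]\subset I$. Then $\bx^i\to\bx$. Reflection in $c$ induces an involution of $A_i$ which exchanges the two sides of $\bx^i$. It preserves $\pi_i$, so the distance by which it moves points tends to zero.

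By Lemma~\ref{lem:lock}, $K$ has the following property, and hence so does~$L$: given any convergent sequence $\bx^i\to\bx$, there are injective paths $\alpha_i$ and $\alpha$ on $[-1,1]$, with $\alpha_i(0)=\bx^i$ for large~$i$, such that $\alpha_i\to\alpha$ uniformly.

Choose $n$ such that $\pi_n\circ\alpha$ is not onto~$I$. For large $i$, neither is $\pi_n\circ\alpha_i$, whereas $\pi_n(A_i)=I$. So the image of $\alpha_i$ does not contain~$A_i$. Both are parameter intervals about $\bx^i$ in the curve~$L$, so at least one end of $\alpha_i$ lies in~$A_i$. Take such an end, the nearer to $\bx^i$ if there are two. The involution sends it into the opposite half of~$\alpha_i$. Passing to a limit, an end of $\alpha$ lies in the opposite half of~$\alpha$, contradicting injectivity.

\medskip

Suppose that (b) fails. Then there are $\delta>0$, intervals $J_i$, and integers $j_i$, such that $f^{j_i}(J_i)\ne I$, and $J_i$ has $i$ non-overlapping subintervals whose images under $f^{j_i}$ have length at least~$\delta$. Necessarily $j_i\to\infty$. Replacing $j_i$ with $j_i-e$ and $\delta$ with $\delta\lambda^{-e}$, we can assume that $|f^{j_i}(J_i)|<|I|/2$. Passing to a subsequence, we can assume that these images all miss a fixed open interval~$H$.

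By Lemma~\ref{lem:cover}, $K$ has the following property, and hence so does~$L$. There are non-empty open sets $U$ and $U'$ such that, for each non-empty open set~$W$, an arc missing $W$ contains only boundedly many non-overlapping subarcs which meet both $U$ and~$U'$. (In $K$, take the preimages under $\pi_0$ of two open intervals with disjoint closures.)

Choose $n$ such that each of $U,U'\subset L$ contains a set $L\cap\pi_n^{-1}(J)$ with $J$ a non-empty open interval. Put $N=n+e(\delta)$ and $W=L\cap\pi_N^{-1}(H)$. The subarc of $F_{N+j_i}$ over $J_i$ misses~$W$. It has at least $i$ non-overlapping subarcs which $\pi_n$ maps onto~$I$, and each of these meets both $U$ and~$U'$. This is the required contradiction.
\end{proof}

\begin{remark}
If $P\ne I$, then by~\eqref{eq:shrink} condition~(a) holds for the path component of every point with dense backward orbit, and so for a residual set of points. If $P=I$, then every point is a folding point, and no dense path component is homeomorphic to~$K$.
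\end{remark}

\subsection{Finite critical orbits}

Suppose now that $P$ is finite, and let $p$ be the period of the cycle which it contains. There are exactly $p$ folding points, namely the points of $\hI$ whose coordinates lie on the cycle. By~\eqref{eq:shrink} they belong to distinct path components, which we call \emph{exceptional}. There are three cases.

\medskip\noindent\textbf{Case A:} the cycle contains~$a$. That is, $c$ is periodic or $\lambda=2$.

\noindent\textbf{Case B:} the cycle does not contain~$a$, and $f^p$ preserves orientation at its points.

\noindent\textbf{Case C:} the cycle does not contain~$a$, and $f^p$ reverses orientation at its points.

\begin{lem}
\label{lem:exceptional}
Suppose that $P$ is finite. Then every non-degenerate proper subcontinuum of $\hI$ is a flat arc, so that the composants are the path components. Each exceptional composant has a marking, with
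\begin{enumerate}[(a)]
\item $T=[0,\infty)$ and the single type $|s|$, in Case~A;
\item $T=\R$ and the types $s$, $-s$, and $|s|$, in Case~B; and
\item $T=\R$ and all four types, in Case~C.
\end{enumerate}
Every arc in it is the image under $\gamma$ of a compact interval.
\end{lem}

\begin{proof}
Let $\delta$ be the least distance between distinct points of $P\cup\{c\}$, and let $A$ be a non-degenerate proper subcontinuum. By~\eqref{eq:shrink} there is some $n_0$ with $|\pi_n(A)|<\delta$ for $n\ge n_0$. Suppose that $c$ is interior to $\pi_N(A)$ for some $N>n_0$. Then $b$ is an endpoint of $\pi_{N-1}(A)$. Inductively, for $n_0\le n<N$, the interval $\pi_n(A)$ has an endpoint in~$P$, and so does not have $c$ in its interior. Hence $f$ is injective on $\pi_n(A)$ for all large~$n$, and $A$ is a flat arc.

Let $\bx$ be a folding point, with composant~$L$. In Case~A we can assume, after a shift, that $x_0=a$. There are signs $\epsilon_n$, with $\epsilon_0=1$, such that
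\[
f(x_{-n-1}+\epsilon_{n+1}u)=x_{-n}+\epsilon_n\lambda u\qquad\text{for }u\in T,\ |u|<\delta.
\]
In Case~A they are obtained by following the inward direction at $a$ around the cycle. Define $\gamma\colon T\to L$ by
\[
\pi_n(\gamma(t))=x_{-n}+\epsilon_n\lambda^{-n}t\qquad\text{whenever }|t|<\delta\lambda^n.
\]
This is a continuous injection. If $A$ is an arc through $\bx$ and $\bz\in A$, then by~\eqref{eq:shrink} the number $\epsilon_n\lambda^n(z_{-n}-x_{-n})$ lies in $T$ and is independent of~$n$, for all $n$ beyond a bound depending only on~$A$. So $\gamma$ is onto, and the last statement holds. Each $\pi_n\circ\gamma$ is piecewise linear with slopes $\pm\lambda^{-n}$. It turns only where an earlier coordinate is equal to~$c$, and hence only at values in~$P$.

Let $Z_n=\{m\in T:\pi_{np}(\gamma(m))=x_0\}$, and define $\tau_m$ by the condition that $\pi_0(\gamma(m+s))=x_0+\tau_m(s)$ for small~$s$ (with $\tau_0(s)=|s|$ in Case~A). If $m\in Z_n$, then $\pi_{np}\circ\gamma$ has no turning point other than $m$ at distance less than $\delta\lambda^{np}$ from~$m$. Therefore
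\begin{equation}
\label{eq:copy2}
\pi_{np}(\gamma(m+s))=\pi_{np}(\gamma(\tau_m(s)))\qquad\text{for }|s|<\delta\lambda^{np},\ m+s\in T.
\end{equation}
Moreover, every point of $L$ whose image under $\pi_{np}$ is at distance less than $\delta$ from $x_0$ is of this form, since we can follow the curve from it towards $x_0$ without turning. Conditions (M1) and (M2) follow as they did from~\eqref{eq:copy} and~\eqref{eq:nbhd}.

By Lemma~\ref{lem:long}, for every $z\in I$ and $N\ge0$, the set of $t$ with $\pi_N(\gamma(t))=z$ has bounded gaps. This proves (M3) in Case~A, where every type is~$|s|$.

In Cases~B and~C, apply Lemma~\ref{lem:flat}(a) to an interval disjoint from~$P$. This gives $z\notin P$ and $j$ such that $f^j(z)=x_0$ and $f^j$ is monotone near~$z$. The times at which $\pi_{np+j}\circ\gamma=z$ lie in~$Z_n$, have bounded gaps, and have types $s$ and $-s$ alternately.

Next, $c\notin P$ in these cases. For each $j$ with $f^j(c)=x_0$, the times at which $\pi_{np+j}\circ\gamma=c$ lie in $Z_n$ and have bounded gaps. Their type is $|s|$ or $-|s|$ according as $f^{np+j}$ has a minimum or a maximum at~$c$. Every point of $Z_0$ of type $\pm|s|$ arises in this way, with $n=0$. The possible values of $j$ form an arithmetic progression with difference~$p$. So in Case~C both types occur for every~$n$. In Case~B only one of them occurs, the same for every~$n$, and by reversing $\gamma$ if necessary we can take it to be~$|s|$.
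\end{proof}

\begin{thm}[Classification of composants: finite critical orbits]
\label{thm:finite}
The composants of the inverse limits of all tent maps with slope in $(\sqrt2,2]$ and finite critical orbit fall into exactly four homeomorphism classes:
\begin{enumerate}[(a)]
\item the composants which are not exceptional, all of which are homeomorphic to~$K$;
\item the exceptional composants in Case~A;
\item the exceptional composants in Case~B; and
\item the exceptional composants in Case~C.
\end{enumerate}
\end{thm}

\begin{proof}
Composants in the same class are homeomorphic by Theorem~\ref{thm:regular} and Lemmas~\ref{lem:match} and~\ref{lem:exceptional}. The kneading sequences $(101)^\infty$, $10(011)^\infty$, and $1001^\infty$ give examples of Cases~A, B, and~C respectively. It remains to distinguish the classes.

Since arcs are images of parameter intervals, a homeomorphism between two composants induces a monotone bijection of parameters. This separates~(b), where $T=[0,\infty)$, from the other classes.

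Suppose then that $T=\R$. A \emph{hook} is a path $\alpha\colon[-1,1]\to L$ which is a uniform limit of injective paths $\alpha_i$ in~$L$, and satisfies $\alpha(0)=\gamma(t)$ and $\alpha(\pm1)=\gamma(t')$ for some $t\ne t'$. Its \emph{direction} is the sign of $t'-t$. The number of directions in which there are hooks is a topological invariant. We show that there is a hook of positive direction if and only if the type $|s|$ occurs. The same argument applies to the negative direction and the type $-|s|$, so the invariant is $0$, $1$, and $2$ in classes (a), (c), and~(d) respectively.

If the type $|s|$ occurs, take $m_n\in Z_n$ of this type. By~\eqref{eq:copy2} the paths $s\mapsto\gamma(m_n+s)$ converge to the hook $s\mapsto\gamma(|s|)$.

Conversely, let $\alpha$ be a hook with $t<t'$, and choose $R$ so that its image lies in $\gamma([-R,R])$. Take $n$ such that the points of $Z_n$ are more than $2R+2$ apart. By (M1), the image under $\gamma$ of the union of the disjoint intervals $(m-R-1,m+R+1)$, for $m\in Z_n$, is a neighbourhood of $\gamma([-R,R])$. So for large $i$ we have $\alpha_i(u)=\gamma(m+s(u))$, where $m\in Z_n$, and the function $s$ is monotone with $|s|<R+1$. By (M1) again, $\tau_m(s(0))$ is close to~$t$, and $\tau_m(s(\pm1))$ are close to~$t'$. The only type which can be smaller at a point than at points on both sides of it is~$|s|$.
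\end{proof}

\begin{example}
If $c$ is periodic, then the exceptional composants are exactly those with an endpoint. So all composants without endpoints, for all such slopes, are homeomorphic. In particular, whether or not such a composant is self-asymptotic has no effect on its topology.
\end{example}

\begin{remark}
When the critical orbit is infinite, we have not classified among themselves the path components for which one of the conditions of Theorem~\ref{thm:regular} fails.
\end{remark}

\subsection{Orbits of minimal flows}

In the final result, small cross sections play the part of long backward words. A continuous flow is \emph{minimal} if every orbit is dense, and \emph{aperiodic} if it has no fixed or periodic orbits. Orbits are given the subspace topology.

\begin{thm}[Orbits of minimal flows]
\label{thm:flows}
Any two orbits of any two aperiodic minimal flows on compact metric spaces are homeomorphic. In particular, all lines of irrational slope on the torus are homeomorphic to each other, and to the composants of solenoids.
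\end{thm}

\begin{proof}
Let $L$ be the orbit of a point $x$ under such a flow~$\phi$. By Lemma~\ref{lem:match}, it suffices to give $L$ a marking with $T=\R$ and the single type $s\mapsto s$.

By the local section theorem of Whitney and Bebutov (see~\cite{NS}), there are a compact set $\Sigma\ni x$ and $\varepsilon>0$ such that $(y,u)\mapsto\phi_u(y)$ maps $\Sigma\times[-\varepsilon,\varepsilon]$ homeomorphically onto a neighbourhood of~$x$. Hence $x$ has a relatively open neighbourhood $\Sigma'$ in $\Sigma$ such that this map is open on $\Sigma'\times\R$. Visits of an orbit to $\Sigma$ are at least $\varepsilon$ apart, so $L\cap\Sigma$ is countable. We can therefore choose relatively open balls $\Sigma_n\subset\Sigma'$ in $\Sigma$, centred at~$x$, whose radii decrease to zero and are not distances from $x$ to points of $L\cap\Sigma$.

By minimality and compactness, the times at which $x$ visits each $\Sigma_n$ have bounded gaps. Let $(t_i)_{i\in\Z}$ be the increasing sequence of times of its visits to~$\Sigma_0$, with $t_0=0$. Extend $i\mapsto t_i$ to a homeomorphism $\psi\colon\R\to\R$ which is linear between integers. Put
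\[
\gamma(t)=\phi_{\psi(t)}(x),\qquad Z_n=\{i\in\Z:\gamma(i)\in\Sigma_n\}.
\]
Then $\gamma$ is a continuous bijection onto~$L$, the sets $Z_n$ have intersection $\{0\}$, and (M3) holds.

Fix integers $R$ and~$n$. The compact arc $\gamma([-R-1,R+1])$ meets the closure of $\Sigma_0$ only at the points~$\gamma(i)$. These lie in $\Sigma_0$, and not on the relative boundary of~$\Sigma_n$. Therefore, if $m\in\Z$ and $\gamma(m)$ is close enough to~$x$, then for $|i|\le R$ the $i$th visit of $\gamma(m)$ to $\Sigma_0$ occurs at a time close to~$t_i$ and at a point close to $\gamma(i)$. This point lies in $\Sigma_n$ exactly when $\gamma(i)$ does. This proves (M2). It also shows that
\[
\psi(m+s)-\psi(m)\to\psi(s)\qquad\text{and}\qquad\gamma(m+s)\to\gamma(s)
\]
as $\gamma(m)\to x$, uniformly for $s$ in compact sets.

By the second limit, every neighbourhood of $\gamma(t)$ contains some $\gamma(N(Z_n,t,\eta))$. By the first, each $\gamma(N(Z_n,t,\eta))$ contains the intersection of $L$ with the open set
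\[
\{\phi_u(y):y\in\Sigma_{n'},\ |u-\psi(t)|<\eta'\},
\]
provided that $n'$ is large enough and $\eta'$ is small enough. This proves (M1).
\end{proof}

\end{document}
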